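\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Minimal disks with prescribed scale]{Embedded minimal disks with prescribed scale, by one convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kleene's theorem on embedded minimal disks modeled on a helicoid of prescribed, varying scale. The disks are given by an explicit Weierstrass formula. The Gauss map is that of the helicoid, and the height function is the prescribed one convolved with a fixed entire kernel. The proof needs only one derivative of the scale function and works in a cylinder of any radius.
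\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the main theorem of Kleene \cite{K2}, which says that the scale of a helicoid can be made to vary along its axis without losing minimality or embeddedness. Write $\R^3=\C\times\R$, and let $\HH$ be the helicoid, parametrized by $F(s,t)=(e^{it}\sinh s,t)$. We prove the theorem in the following quantitative form.

\begin{theorem}\label{Main}
Fix $\epsilon,C_1,R_0>0$ and $\delta\in(0,\epsilon)$. There are positive constants $C_0$, $C$ and $C(k)$, depending only on these numbers and on $k$, with the following property. Let $\lambda:[0,1]\to(0,\infty)$ be a $C^1$ function with
\begin{equation}\label{Hyp}
\lambda<C_0,\qquad |\dot\lambda|\le C_1\lambda^\epsilon,
\end{equation}
and set $\theta(\sigma)=\int_0^\sigma 1/\lambda$. Then there is a smooth function $\Theta(r,\sigma)$, even in $r$, such that the surface
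\[
\HH^*=\big\{(re^{i\Theta(r,\sigma)},\sigma):\ |r|\le R_0,\ 0\le\sigma\le1\big\}
\]
satisfies:
\begin{enumerate}
\item $\HH^*$ is a minimal disk embedded in the cylinder $\{|w|\le R_0\}\times[0,1]$. It contains the axis, and its boundary lies in the boundary of the cylinder.

\item At each height, $\HH^*$ is a scaled perturbation of $\HH$. Namely, let $\sigma\in[0,1]$, write $\lambda=\lambda(\sigma)$, and set
\begin{equation}\label{vDef}
v_\sigma(s,t)=\Theta(\lambda\sinh s,\sigma+\lambda t)-\theta(\sigma)-t .
\end{equation}
Up to a rigid rotation by $\theta(\sigma)$ about the axis, the surface
\[
\tilde\HH^*_\sigma=\lambda^{-1}\big(\HH^*-(0,\sigma)\big)\cap B(0,R_0/\lambda)
\]
is the image of $\HH\cap B(0,R_0/\lambda)\cap\{0\le\sigma+\lambda t\le1\}$ under the smooth embedding $F(s,t)\mapsto(e^{i(t+v_\sigma(s,t))}\sinh s,t)$. For $\lambda|\sinh s|\le R_0$, $|t|\le\lambda^{-\epsilon/2}$ and all $k\ge0$,
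\begin{equation}\label{vEst}
|\nabla^kv_\sigma(s,t)|\le C(k)\lambda^\epsilon\big(e^{\delta|s|}+t^2\big)
\le C(k)\big(C\lambda^{\epsilon-\delta}+\lambda^\epsilon t^2\big).
\end{equation}

\item Throughout the cylinder, $|\Theta(r,\sigma)-\theta(\sigma)|\le C\lambda(\sigma)^{\epsilon-\delta}$.
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{K2} asserts embeddedness for some radius $R_0$, and states the perturbation property, without an estimate, on balls $B(0,c/\lambda)$. Here $R_0$ is arbitrary and $c=R_0$. That theorem also assumes
\begin{equation}\label{Extra}
|\lambda\ddot\lambda|\le C_1\lambda^\epsilon,\qquad |\lambda^2\dddot\lambda|\le C_1\lambda^\epsilon .
\end{equation}
The precise meaning of ``perturbation'' is supplied by \cite[Theorem 2]{K2}: the disk is a small normal graph over the helicoid of varying pitch
\[
F^*(s,z)=(\lambda(\sigma)e^{iz}\sinh s,\ \sigma),\qquad \sigma=\theta^{-1}(z).
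\]
We recover this description on the whole cylinder as well. This is our only use of \eqref{Extra}, which controls the regularity of $F^*$ itself.

\begin{corollary}\label{Normal}
Let $\lambda$ be $C^3$ and satisfy \eqref{Hyp} and \eqref{Extra}, and let $\nu^*$ be the unit normal of $F^*$. If $C_0$ is small, there is a function $u$ on
$\Lambda=\{0\le z\le\theta(1),\ \lambda|\sinh s|\le R_0\}$,
with $|\nabla^ku|\le C\lambda^{\epsilon-\delta}$ for $k\le3$, such that $F^*+\lambda u\nu^*$ is a minimal embedding.
\end{corollary}

The scale function also prescribes the curvature along the axis:

\begin{corollary}\label{Curv}
At the point $(0,\sigma)$, the second fundamental form of $\HH^*$ satisfies
$\big|\lambda(\sigma)^2|A|^2-2\big|\le C\lambda(\sigma)^\epsilon$.
\end{corollary}

On the full ball, $v_\sigma$ is the sum of the prescribed change of pitch, $\theta(\sigma+\lambda t)-\theta(\sigma)-t$, and the small error $\Theta-\theta$. By \eqref{vEst}, all of $v_\sigma$ is small when $|t|\ll\lambda^{-\epsilon/2}$. No construction can make the rescalings $C^2$-close to a rigid copy of $\HH$ on all of $B(0,c/\lambda)$ with $c\in(0,1]$ independent of $\lambda$. Indeed, take $\epsilon=1/2$ and $\lambda=a(\sigma+b)^2$, with $a$ small and $b\to0$. Closeness at height $0$ would give a point near the origin with $|A|\ge1/\lambda(0)$, while closeness at height $c/2$ would give $|A|\le2/\lambda(c/2)$ there. Compare \cite{BB}.

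The proof in \cite{K2} inverts the Jacobi operator of the helicoid in weighted H\"older spaces on a domain of varying width. This takes a family of Robin problems, a Poincar\'e inequality, a maximum principle and an iterated patching argument, and is followed by the Schauder fixed point theorem. Below, the surface is written down directly. The only tools are the Weierstrass formula, Cauchy's estimates and the inverse function theorem in the plane.

Several ingredients come from earlier work. The Weierstrass representation was applied to prescribed curvature blowup by Colding and Minicozzi \cite{CM}, and then by Dean \cite{D}, Khan \cite{Kh} and Kleene \cite{K1}, with data tailored to each blowup set. Closest in method are Meeks and Weber \cite{MW}. They approximate a $C^{1,1}$ curve by analytic ones, solve the Bj\"orling problem with a uniformly spinning normal, and compare with a ruled surface on a strip of logarithmic width. Surfaces described by an angle function are the $\theta$-graphs of Hoffman and White \cite{HW1,HW2}. The model $F^*$ and its coordinates are from \cite{BK,K2}. Smoothing by a kernel with compactly supported Fourier transform is a classical device of approximation theory. Our contribution is to apply it to the height function while keeping the Gauss map fixed.

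\section{Preliminaries}

\subsection{Notation and conventions}
The constants $C$ and $C(k)$ may change from line to line. They depend only on $\epsilon,C_1,R_0,\delta$ and $k$, and in particular not on $\min\lambda$. We take $C_0\le1$ and decrease it finitely many times.

Extend $\lambda$ continuously to $\R$ by constants. Then $\theta$ is a $C^1$ diffeomorphism of $\R$. Its inverse $h_0=\theta^{-1}$ is the prescribed height as a function of the turning angle. It satisfies
\begin{equation}\label{h0}
h_0'=\lambda\circ h_0\le1,\qquad |h_0''|\le C_1(h_0')^{1+\epsilon},
\end{equation}
the last inequality holding except at two points. Given a base height $\sigma_0\in\R$, we write $z_0=\theta(\sigma_0)$ and $\lambda_0=\lambda(\sigma_0)=h_0'(z_0)$.

\subsection{Changes of variable}
Differentiation in $b$ verifies the identity
\begin{equation}\label{Arsinh}
\arsinh(b\sinh s)=s+G(b,\tanh s),\qquad
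G(b,a)=\int_1^b\frac{a\,d\tau}{\sqrt{1+(\tau^2-1)a^2}} .
\end{equation}
Here $G$ is smooth on $[\frac12,2]\times[-1,1]$ and vanishes for $b=1$. Note that all derivatives of $\tanh$ are bounded.

\begin{lemma}\label{Inverse}
Let $Q\subset\R^2$ be a closed rectangle, and let $\Phi:Q\to\R^2$ be smooth with $|\Phi-\mathrm{id}|\le\frac12$ and $|D\Phi-I|\le\frac12$. Then $\Phi$ is a diffeomorphism onto its image. The image contains every $p\in Q$ at distance at least $1$ from $\partial Q$. The derivatives of $\Phi^{-1}$ are bounded in terms of those of $\Phi$.
\end{lemma}

\begin{proof}
By convexity $\Phi-\mathrm{id}$ is $\frac12$-Lipschitz, so $\Phi$ is injective. The contraction $q\mapsto p+q-\Phi(q)$ of the closed unit disk about $p$ has a fixed point. The rest is the inverse function theorem.
\end{proof}

\subsection{An entire kernel}
Fix a real, even, smooth function $\chi$ supported in $[-\delta/2,\delta/2]$, with $\chi(0)=1$, and set
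\[
K(\zeta)=\frac1{2\pi}\int_\R\chi(\xi)e^{i\xi\zeta}\,d\xi .
\]
Then $K$ is entire, even, and real on $\R$. Integration by parts gives, for every $n$,
\begin{equation}\label{KDecay}
|K(t+is)|\le C(n)(1+|t|)^{-n}e^{\delta|s|/2}.
\end{equation}
Convolution with $K$ reproduces affine functions:
\begin{equation}\label{KAffine}
\int_\R K(w-y)(a+by)\,dy=a+bw,\qquad w\in\C .
\end{equation}
This holds for real $w$ because $K$ is even and $\int_\R K=\chi(0)=1$. It then holds for all $w$ because both sides are entire.

\section{Outline}

Write $\zeta=z+is$, and define
\begin{equation}\label{XDef}
h(\zeta)=\int_\R K(\zeta-y)h_0(y)\,dy,\qquad
X(s,z)=\im\Big(\int_0^\zeta h'\cos,\ \int_0^\zeta h'\sin,\ ih(\zeta)\Big).
\end{equation}
Since $h_0$ grows linearly, $h$ is entire, and it is real on $\R$. The map $X$ is the imaginary part of a holomorphic curve with derivative $h'(\zeta)(\cos\zeta,\sin\zeta,i)$. The squares of these three components sum to zero. Hence $X$ is harmonic and weakly conformal, so it is minimal wherever it is an immersion.

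The disk $\HH^*$ will be a piece of the image of $X$. We first put $X$ in a form that can be compared with $F^*$.

\begin{proposition}\label{Polar}
We have $X=(m\,e^{iz}\sinh s,\ \re h)$, where
\[
m(s,z)=\frac{s}{2\sinh s}\int_{-1}^1e^{-s\tau}h'(z+is\tau)\,d\tau
\]
is an average of $h'$ with total weight one. Both $m$ and $\re h$ are even in $s$.
\end{proposition}

An affine $h$ thus gives an exact helicoid. The main estimate says that $h$ is nearly affine on vertical strips.

\begin{proposition}\label{Affine}
For $\sigma_0\in\R$, define an entire function $f$ by
\[
h(z_0+w)=\sigma_0+\lambda_0\big(w+f(w)\big).
\]
Then $|f^{(k)}(t+is)|\le C(k)\lambda_0^\epsilon e^{\delta|s|/2}$ for $|t|\le2$, $s\in\R$ and $k\ge0$.
\end{proposition}

A helicoid of scale $\lambda_0$ leaves the cylinder when $e^{|s|}$ is about $2R_0/\lambda_0$. Since $\delta<\epsilon$, the error $f$ is still small there. This lets us use the signed radius and the height as coordinates all the way to the wall of the cylinder.

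\begin{proposition}\label{Angle}
If $C_0$ is small, there are smooth maps $\Psi:[-R_0,R_0]\times\R\to\R^2$ and $\Theta:[-R_0,R_0]\times\R\to\R$, with $\Theta$ even in $r$, such that
\[
X(\Psi(r,\sigma))=(re^{i\Theta(r,\sigma)},\sigma).
\]
For $\sigma\in\R$, $\lambda(\sigma)|\sinh s|\le R_0$ and $k\ge0$, the function \eqref{vDef} satisfies
\begin{equation}\label{vZero}
|\nabla^kv_\sigma(s,0)|\le C(k)\lambda(\sigma)^\epsilon e^{\delta|s|},
\end{equation}
where the derivatives are taken in both $s$ and $t$.
\end{proposition}

Embeddedness then follows from the evenness of $\Theta$, and \eqref{vEst} follows from \eqref{vZero} by moving the base height.

\section{Proof of Proposition \ref{Polar} and Proposition \ref{Affine}}

\begin{proof}[Proof of Proposition \ref{Polar}]
An entire function $g$ that is real on $\R$ satisfies $\im g(\zeta)=(g(\zeta)-g(\bar\zeta))/2i$. Applying this to the first two components in \eqref{XDef} gives
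\[
X_1+iX_2=\frac1{2i}\int_{\bar\zeta}^{\zeta}e^{iw}h'(w)\,dw
=\frac{se^{iz}}2\int_{-1}^1e^{-s\tau}h'(z+is\tau)\,d\tau=m\,e^{iz}\sinh s .
\]
The third component is $\re h$, which is even in $s$ because $h(\bar\zeta)=\overline{h(\zeta)}$. The substitution $\tau\mapsto-\tau$ shows that $m$ is even in $s$. Finally, $\int_{-1}^1e^{-s\tau}d\tau=2\sinh s/s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Affine}]
By \eqref{h0}, the function $(h_0')^{-\epsilon}$ is at least $1$ and is $\epsilon C_1$-Lipschitz. Hence, for all $y\in\R$,
\[
\lambda_0^{-\epsilon}\le h_0'(z_0+y)^{-\epsilon}+\epsilon C_1|y|
\le h_0'(z_0+y)^{-\epsilon}\,(1+\epsilon C_1|y|).
\]
In other words,
\begin{equation}\label{Growth}
h_0'(z_0+y)\le\lambda_0(1+\epsilon C_1|y|)^{1/\epsilon}.
\end{equation}
Inserting this into the bound for $h_0''$ in \eqref{h0} and integrating twice, we find that $E(y)=h_0(z_0+y)-\sigma_0-\lambda_0y$ satisfies
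\[
|E(y)|\le C\lambda_0^{1+\epsilon}(1+|y|)^{3+1/\epsilon}.
\]
By \eqref{KAffine},
\[
f(w)=\lambda_0^{-1}\int_\R K(w-y)E(y)\,dy .
\]
Now \eqref{KDecay} with $n>4+1/\epsilon$ gives $|f(t+is)|\le C\lambda_0^\epsilon e^{\delta|s|/2}$ for $|t|\le3$. Cauchy's estimates on unit disks bound the derivatives for $|t|\le2$.
\end{proof}

\section{Proof of Proposition \ref{Angle}}

On the open set where $\re m>0$, define the smooth maps
\[
\rho=|m|\sinh s,\qquad \alpha=z+\Arg m,\qquad P=(\rho,\re h),
\]
using the principal argument. By Proposition \ref{Polar}, $X=(\rho e^{i\alpha},\re h)$. Our task is to invert $P$.

\subsection{Inversion near one height}
Fix $\sigma_0\in\R$, write $z=z_0+t$, and consider the rectangle
\[
Q_{\sigma_0}=\{|s|\le\arsinh(R_0/\lambda_0)+2,\ |z-z_0|\le2\}.
\]
Call a function $g$ on it \emph{small} if $|\nabla^kg|\le C(k)\lambda_0^\epsilon e^{\delta|s|}$ for all $k\ge0$. On $Q_{\sigma_0}$ we have $e^{|s|}\le C/\lambda_0$, so
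\begin{equation}\label{Weight}
\lambda_0^\epsilon e^{\delta|s|}\le C\lambda_0^{\epsilon-\delta}\le CC_0^{\epsilon-\delta}.
\end{equation}

By Proposition \ref{Affine}, $f(t+is)$ is small. Moreover $m=\lambda_0(1+\mu)$, where
\[
\mu=\frac{s}{2\sinh s}\int_{-1}^1e^{-s\tau}f'(t+is\tau)\,d\tau .
\]
The derivatives of order $k$ of $s/\sinh s$ are at most $C(k)(1+|s|)e^{-|s|}$. Those of the integrand are at most $C(k)\lambda_0^\epsilon e^{(1+\delta/2)|s|}$. Thus $\mu$ is small, and by \eqref{Weight} we may assume $|\mu|\le\frac12$. In particular $P$ is defined on $Q_{\sigma_0}$.

Write $P=(\lambda_0\sinh S,\ \sigma_0+\lambda_0T)$. By \eqref{Arsinh},
\[
S-s=G(|1+\mu|,\tanh s),\qquad T-t=\re f,\qquad
\alpha-z_0-T=\Arg(1+\mu)-\re f .
\]
All three functions are small. Indeed, a fixed smooth function of $(\mu,\tanh s)$ that vanishes for $\mu=0$ is a combination of $\re\mu$ and $\im\mu$ whose coefficients are bounded together with all their derivatives.

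For small $C_0$, Lemma \ref{Inverse} therefore applies to $\Phi(s,t)=(S,T)$. It shows that $P$ is injective on $Q_{\sigma_0}$ and has a smooth inverse $\Psi_{\sigma_0}$ on $\{|r|\le R_0,\ |\sigma-\sigma_0|\le\lambda_0\}$. The values of $\Psi_{\sigma_0}$ lie at distance at least $\frac12$ from $\partial Q_{\sigma_0}$. Since $\Phi^{-1}$ has bounded derivatives and $|S-s|\le\frac12$, we also have
\begin{equation}\label{Local}
\big|\nabla^k\big((\alpha-z_0-T)\circ\Phi^{-1}\big)(S,T)\big|\le C(k)\lambda_0^\epsilon e^{\delta|S|}.
\end{equation}

\subsection{The angle function}
Set $\Psi(r,\sigma)=\Psi_\sigma(r,\sigma)$ and $\Theta=\alpha\circ\Psi$. Then $X\circ\Psi=(re^{i\Theta},\sigma)$.

The rectangle $Q_\sigma$ moves continuously with $\sigma$. So for $\sigma$ near $\sigma_0$ the point $\Psi_{\sigma_0}(r,\sigma)$ lies in $Q_\sigma$, where $P$ is injective, and it must equal $\Psi(r,\sigma)$. Hence $\Psi$ and $\Theta$ are smooth. It also follows that $v_{\sigma_0}=(\alpha-z_0-T)\circ\Phi^{-1}$ near $T=0$, so \eqref{Local} gives \eqref{vZero}.

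Finally, the reflection $s\mapsto-s$ preserves $Q_\sigma$, $\alpha$ and $\re h$, and changes the sign of $\rho$. It therefore takes $\Psi(r,\sigma)$ to $\Psi(-r,\sigma)$, and $\Theta$ is even in $r$. \qed

\section{Proof of Theorem \ref{Main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $\Theta$ from Proposition \ref{Angle}. The map $(r,\sigma)\mapsto(re^{i\Theta},\sigma)$ is an immersion, since its $r$-derivative $((1+ir\Theta_r)e^{i\Theta},0)$ is horizontal and nonzero, while its $\sigma$-derivative is not horizontal. It equals $X\circ\Psi$, so it is minimal. It is also injective: an image point determines $\sigma$ and $|r|$, hence $\Theta$ by evenness, hence $r$. This proves (1).

Part (3) is the case $k=0$ of \eqref{vZero}, combined with \eqref{Weight}. The description of $\tilde\HH^*_\sigma$ in (2) follows from \eqref{vDef}, because rotations about the axis preserve balls centered at the origin.

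It remains to prove \eqref{vEst} at a base height $\sigma_0$. Put $b(t)=\lambda_0/\lambda(\sigma_0+\lambda_0t)$, so that $b(0)=1$. As long as $1/b\le2$, we have $|(1/b)'|=|\dot\lambda|\le C_1(2\lambda_0)^\epsilon$. For small $C_0$ and $|t|\le\lambda_0^{-\epsilon/2}$, this gives
\[
|b(t)-1|\le C\lambda_0^\epsilon|t|\le\tfrac12 .
\]
Fix such a $t$ and let $\sigma_1=\sigma_0+\lambda_0t$. Since $\theta(\sigma_1)-\theta(\sigma_0)=\int_0^tb$, definition \eqref{vDef} gives
\[
v_{\sigma_0}(s,t+\tau)=v_{\sigma_1}\big(\arsinh(b(t)\sinh s),\,b(t)\tau\big)+(b(t)-1)\tau+\int_0^t(b-1).
\]
Differentiate in $(s,\tau)$ at $\tau=0$, and use \eqref{vZero} at $\sigma_1$ together with \eqref{Arsinh}. The result is
\[
|\nabla^kv_{\sigma_0}(s,t)|\le C(k)\lambda_0^\epsilon\big(e^{\delta|s|}+|t|+t^2\big).
\]
Since $|t|\le1+t^2$, this and \eqref{Weight} give \eqref{vEst}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Normal}]
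The preceding proof is valid at all heights $\sigma\in\R$. Carry it out with $4R_0$ in place of $R_0$, and call the resulting embedded minimal strip $\Sigma$. We only need to reparametrize part of $\Sigma$.

One checks that $\nu^*=(-ie^{iz}/\cosh s,\ \tanh s)$. By \eqref{Hyp} and \eqref{Extra}, the derivatives
\[
h_0''=\lambda\dot\lambda,\qquad h_0'''=\lambda(\dot\lambda^2+\lambda\ddot\lambda),\qquad
h_0''''=\lambda(\dot\lambda^3+4\lambda\dot\lambda\ddot\lambda+\lambda^2\dddot\lambda)
\]
are bounded by $C\lambda^{1+\epsilon}$. Fix $(s_0,z_0)\in\Lambda$, let $\sigma_0=h_0(z_0)$, and put
\[
\eta=\lambda_0^{\epsilon-\delta},\qquad a=\tanh s_0,\qquad \gamma(s)=\cosh s+a\sinh s .
\]
Apply the affine map $(w,x_3)\mapsto\lambda_0^{-1}(e^{-iz_0}w/\cosh s_0,\ x_3-\sigma_0)$. Use parameters $(s,t)$ in the unit disk, centered at $(s_0,z_0)$ for $F^*$, and at $(s_0,0)$ for the parametrization of $\Sigma$ by $v_{\sigma_0}$. For $F^*$ we keep only the convex part where $0\le z_0+t\le\theta(1)$.

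By \eqref{vEst}, \eqref{Growth} and the bounds above, both parametrizations are now within $C\eta$ of $Y$ in $C^3$, and the vector field $\lambda\nu^*$ is within $C\eta$ of $N$ in $C^3$, where
\[
Y=(\gamma'e^{it},\ t),\qquad N=\gamma^{-1}\big(-i(1-a^2)e^{it},\ \gamma'\big).
\]
The derivatives of $Y$ and $N$ are bounded independently of $a$, and
\[
\det(Y_s,Y_t,N)=\gamma'^2+1-a^2=\gamma^2\ge e^{-2}.
\]
So the equation $Y(q)=Y(p)+uN(p)$ has the uniformly nondegenerate solution $(q,u)=(p,0)$.

The perturbed equation says that $F^*+\lambda u\nu^*$, evaluated at $p$, is the point of $\Sigma$ with parameter $q$. By the implicit function theorem, for $|p|\le\frac12$ it has a unique solution within a fixed distance of $(p,0)$, and $\|(q-p,u)\|_{C^3}\le C\eta$. The parameters $q$ for neighboring base points differ from translates of each other by $O(\eta)$. By uniqueness, the local functions $u$ therefore agree on overlaps.

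Since $p\mapsto q$ is $C^1$-close to the identity, $F^*+\lambda u\nu^*$ is an injective immersion into $\Sigma$ on each set $|p|\le\frac12$. If it sends $(s_0,z_0)$ to the point of $\Sigma$ with coordinates $(r,\sigma)$, then $(s_0,z_0)$ lies within $C\eta$ of $(\arsinh(r/\lambda(\sigma)),\theta(\sigma))$. Two points with the same image thus lie in one such set, and so coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Curv}]
Let $Z=(re^{i\Theta},\sigma)$. At $r=0$ the vectors $Z_r=(e^{i\Theta},0)$ and $Z_\sigma=(0,1)$ are orthonormal. Since $\Theta_r=0$ there, we have $Z_{rr}=Z_{\sigma\sigma}=0$ and $Z_{r\sigma}=(i\Theta_\sigma e^{i\Theta},0)$. Hence $|A|^2=2\Theta_\sigma^2$. By \eqref{vZero},
\[
|\lambda\Theta_\sigma-1|=|\partial_tv_\sigma(0,0)|\le C\lambda^\epsilon. \qedhere
\]
\end{proof}

\end{document}
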